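# THE ASYMPTOTIC BREAKDOWN POINT OF LOCATION–SCALE MIXTURES SELECTED BY THE BIC

Claude

*Autonomous unpublished manuscript*

Maximum likelihood estimation of a mixture gains robustness when the number of components is chosen by the Bayesian information criterion (BIC). The lower bound for the breakdown point due to Hennig [*Ann. Statist.* **32** (2004) 1313–1340] is, however, only of order $1/\log n$ for samples of size $n$. In this paper the limit of the breakdown point is determined. For samples from a mixture $f_*$ of $s$ Normal or $t$-distributions, under a condition on the lower scale bound, it equals $1-1/M>0$, where $M$ is the smallest factor by which a mixture of $s-1$ components has to be multiplied to dominate $f_*$. No method that estimates the number of components consistently does better. The proof includes consistency of the BIC without upper bounds on the locations, the scales or the number of components. Hennig's finite sample bound is also improved, and his bound for a fixed number of components is shown to be exact under an explicit condition.

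**1. Introduction.** In model-based cluster analysis, observations $x_1,\dots,x_n$ are fitted by a density $\sum_{j=1}^s\pi_jf_{\theta_j}$, and the components are read as clusters. The robustness of the fit can be measured by the addition breakdown point [Donoho and Huber (1983)], the smallest proportion of added points that can make a component disappear or diverge.

Hennig (2004) studied this quantity for maximum likelihood (ML) estimators. For fixed $s$, his Theorem 4.4 shows that $r<s$ added points can destroy $r$ components. His Theorem 4.13 shows that the situation is better if $s$ is estimated by the BIC of Schwarz (1978). It leaves a wide gap, though. For a sample from a mixture, it guarantees resistance to only $O(n/\log n)$ added points, while its condition for breakdown requires a number of points that is exponential in a difference of log-likelihoods. In particular, it does not decide whether the method withstands any fixed positive proportion of contamination.

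Later work has treated robustness criteria based on the classification [Hennig (2008)] and, for a fixed number of clusters, trimmed likelihoods [Gallegos and Ritter (2009)] and improper noise components [Coretto and Hennig (2017)]. To my knowledge, the bounds of Theorem 4.13 have not been improved.

The main result of the present paper, Theorem 4.9, closes the gap asymptotically. For samples from a mixture $f_*$ with $s\ge2$ components, the breakdown point of the BIC estimator converges in probability to

$$1-\frac1{M_{s-1}}\in(0,1),\qquad M_{s-1}=\inf_H\,\sup_x\frac{f_*(x)}{f_H(x)},\tag{1.1}$$

where $f_H$ ranges over the mixtures with at most $s-1$ components. This is the best possible value for a method that estimates $s$ consistently. For univariate Normal mixtures, the only assumption is that at least one true scale is strictly above the lower bound imposed in the estimation. Multivariate Normal mixtures and $t_\nu$-mixtures with $\nu>2/3$ are covered if that bound is small enough.

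The proof needs consistency of the BIC, and the results I know of do not apply to the estimator at hand. Keribin (2000) assumes a compact parameter set and a bound on the number of components. Gassiat and van Handel (2013) remove the latter bound for location mixtures, and obtain almost sure consistency, but they confine the locations to a bounded or slowly growing set. Nguyen and Nguyen (2025) cover $t$-mixtures under both of Keribin's restrictions and with a penalty of larger order than the BIC. The required statement is therefore proved here.

Section 2 describes the estimators and Section 3 the breakdown measures. Section 4 contains the results, first for fixed $s$, then for estimated $s$ in finite and in large samples. Their limitations are discussed in Section 5. All proofs are collected in the Appendix.

**2. Models and methods.** Fix $\sigma_0>0$. As in Hennig (2004), let $f$ be a positive, continuous, symmetric density on $\mathbb R$ that decreases on $[0,\infty)$, and put

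$$f_\theta(x)=\frac1\sigma f\Big(\frac{x-a}\sigma\Big),\qquad\theta=(a,\sigma)\in\Theta=\mathbb R\times[\sigma_0,\infty).\tag{2.1}$$

The large sample results concern two families.

- **(N)** The Normal densities on $\mathbb R^p$, $p\ge1$. Here $\Theta$ consists of all $\theta=(a,\Sigma)$ such that no eigenvalue of $\Sigma$ is below $\sigma_0^2$. For $p=1$ this is a case of (2.1).
- **(T)** The family (2.1) with $f$ the $t_\nu$-density. Here $p=1$.

A parameter is called *interior* if $\sigma>\sigma_0$, or if all eigenvalues of $\Sigma$ exceed $\sigma_0^2$, respectively. In all these families $f_\theta(x)$ is positive, jointly continuous and bounded by a constant $f_{\max}$, and

$$f_\theta\to0\text{ locally uniformly in }x\text{ as }\theta\text{ leaves every compact subset of }\Theta.\tag{2.2}$$

In (N) and (T), for every compact $C\subset\Theta$ and every $A>0$, there are $\theta^*\in\Theta$ and $r<\infty$ with

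$$f_{\theta^*}(x)\ge Af_\theta(x)\qquad\text{for }\theta\in C,\ |x|>r.\tag{2.3}$$

It suffices to give $\theta^*$ a large scale. For (T), note that $f_{a,\sigma}(x)\sim\text{const}\cdot\sigma^\nu|x|^{-\nu-1}$, uniformly on $C$.

For a finitely supported measure $G$ on $\Theta$, let $|G|$ be its number of atoms and $f_G=\int f_\theta\,dG(\theta)$. Let $\mathcal G_k$ be the set of probability measures with $|G|\le k$. The *order* of a mixture density is the smallest $k$ for which it equals $f_G$ with $G\in\mathcal G_k$. For $\mathbf x_n=(x_1,\dots,x_n)$, write

$$L(G,\mathbf x_n)=\sum_{i=1}^n\log f_G(x_i),\qquad L_{n,k}=\max_{G\in\mathcal G_k}L(G,\mathbf x_n),\qquad L_{n,0}=-\infty.$$

The maximum exists by (2.2). For any $g$ observations, the maximum of the likelihood over all mixing distributions is attained in $\mathcal G_g$ [Lindsay (1983)].

For an unknown number of components, let $\hat G(\mathbf x_n)$ maximize

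$$L(G,\mathbf x_n)-\lambda_n|G|\tag{2.4}$$

over $\bigcup_k\mathcal G_k$, and let $s_n=|\hat G(\mathbf x_n)|$. The penalty $\lambda_n>0$ is nondecreasing in $n$. For (2.1), the BIC has $\lambda_n=\frac32\log n$ and the AIC has $\lambda_n=3$. For (N), the BIC has $\lambda_n=\frac14(p+1)(p+2)\log n$. Ties may be broken by any rule that ignores the order of the observations. Varying the weight of one atom shows that

$$\frac1n\sum_{i=1}^n\frac{f_\theta(x_i)}{f_{\hat G}(x_i)}=1\qquad\text{for every atom }\theta\text{ of }\hat G.\tag{2.5}$$

**3. Breakdown measures.** The breakdown points $B_{r,n}$ and $B_n$ below are those of Hennig (2004), Definitions 3.1 and 3.2.

DEFINITION 3.1. For the ML-estimator with a fixed number $s$ of components, $B_{r,n}$ is the smallest ratio $g/(n+g)$ with the following property. For every compact $C\subset\Theta$ and every $\pi_{\min}>0$, one can add $g$ points to $\mathbf x_n$ so that at least $r$ fitted components have $\theta_j\notin C$ or $\pi_j<\pi_{\min}$.

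DEFINITION 3.2. For an estimator of the mixing distribution with a variable number of atoms, $B_n^{(k)}$ is the smallest ratio $g/(n+g)$ with the following property. For every compact $C\subset\Theta$, one can add $g$ points to $\mathbf x_n$ so that the estimate has at most $k$ atoms in $C$. If there is no such $g$, put $B_n^{(k)}=1$. If the estimate for $\mathbf x_n$ has $s_n$ atoms, the *breakdown point* is $B_n=B_n^{(s_n-1)}$.

Values $k<s_n-1$ describe the loss of several components. The population counterpart is as follows. Let $P$ be a distribution with a mixture density $f_*=f_{G_*}$ of order $s=|G_*|$, and put

$$M_k=\inf_{H\in\mathcal G_k}\sup_x\frac{f_*(x)}{f_H(x)},\qquad\varepsilon_k=1-\frac1{M_k}.\tag{3.1}$$

Thus $\varepsilon_k$ is the infimum of those $\varepsilon<1$ for which $(1-\varepsilon)P+\varepsilon Q$ is a mixture of order at most $k$ for some distribution $Q$. This is the index of fit of Rudas, Clogg and Lindsay (1994) with the roles of model and true distribution exchanged.

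LEMMA 3.3. *In* (N) *and* (T), $0<\varepsilon_k<1$ *for* $1\le k<s$.

**4. Breakdown results.** Throughout, $N=n+g$ and

$$e(n,g)=n\log\frac Nn+g\log\frac Ng,\qquad e(n,0)=0.$$

This quantity increases with $g$ and is at most $g(1+\log N)$.

4.1. *Fixed $s$.* Hennig's Theorem 4.4 states that $B_{r,n}\le r/(n+r)$ for the families (2.1) and $1\le r<s$. He left open under which conditions equality holds. A likelihood gap of logarithmic size is enough.

THEOREM 4.1. *For a family* (2.1) *and* $1\le r<s$, *if*

$$L_{n,s-r+1}-L_{n,s-r}>e(n,r-1),\tag{4.1}$$

*then* $B_{r,n}=r/(n+r)$.

4.2. *Unknown $s$: finite samples.*

THEOREM 4.2. *Consider* $\hat G$ *for a family* (2.1) *or* (N), *and let* $s=s_n$. *If*

$$L_{n,s}-L_{n,r}>e(n,g)+\lambda_N\min\{s,\ s+g-r\}\qquad\text{for }1\le r<s,\tag{4.2}$$

*then* $B_n>g/(n+g)$.

For the BIC, condition (4.11) in Hennig's Theorem 4.13 is (4.2) with the right-hand side

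$$n\log(N/n)+g\log N+\lambda_N(s+g-r).$$

This is larger by $g\log g+\lambda_N(g-r)_+$. Hence (4.2) is implied by his condition for every dataset, and its threshold is strictly lower for $g\ge2$. His right-hand side is at least $\frac52g\log N$, while $L_{n,s}-L_{n,1}=O_P(n)$ for samples from (N) or (T). This is the source of the restriction to $g=O(n/\log n)$.

EXAMPLE 4.3. One dataset in Hennig's Example 4.14 consists of the standard Normal quantiles of orders $1/26,\dots,25/26$ and the same points shifted by 50. For its two-component Normal BIC solution he obtains the lower bound $12/62\approx0.19$. Each group has variance $v\approx0.789$, so

$$L_{n,2}-L_{n,1}\ge25\log(1+625/v)-50\log2>132.$$

For $g=160$, the right-hand side of (4.2) is below $131.4$. Therefore $B_n>160/210\approx0.76$.

4.3. *Unknown $s$: large samples.* From now on the family is (N) or (T), $P$ is as in Section 3, and $\lambda_n=o(n)$.

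For $0\le\varepsilon<1$ and $k\ge0$, call $(\varepsilon,k)$ *stable* if there are a compact $C\subset\Theta$, a weak neighborhood $\mathcal N$ of $P$ and an $n_0$ with the following property. Whenever $n\ge n_0$, the empirical distribution of $\mathbf x_n$ lies in $\mathcal N$ and $g/N\le\varepsilon$, every maximizer of (2.4) for every extension of $\mathbf x_n$ by $g$ points has more than $k$ atoms in $C$. For such data, $B_n^{(k)}>\varepsilon$.

The first lemma shows that instability leads to Lindsay's (1983) gradient condition for a nonparametric ML-estimator. The second shows that this condition is very restrictive when the scales are free.

LEMMA 4.4. *If* $(\varepsilon,k)$ *is not stable, then there are* $H\in\mathcal G_k$ *and a probability measure* $R\ge(1-\varepsilon)P$ *such that*

$$D(\theta):=\int\frac{f_\theta}{f_H}\,dR\le1\qquad\text{for all }\theta\in\Theta.\tag{4.3}$$

LEMMA 4.5. *If* $H\in\mathcal G_k$ *has an interior atom and a probability measure* $R$ *satisfies* (4.3), *then* $R$ *has density* $f_H$.

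Thus it is not enough to fill the gap between two clusters roughly. In the limit, the added points have to complete the data to an exact mixture of lower order. Fits without an interior atom are dealt with by the following condition.

CONDITION (S). For (N), some component of $f_*$ has a covariance matrix whose eigenvalues all exceed $c^2\sigma_0^2$, where $c=1$ if $p=1$ and $c=s-1$ if $p>1$. For (T),

$$M_1\,\sigma_0^{-1}f(1/\sigma_0)\le\min_{|x|\le s}f_*(x)^2.$$

Every given $f_*$ satisfies (S) for all sufficiently small $\sigma_0$. For (T), this is because $M_1$ does not increase as $\sigma_0$ decreases, and $\sigma_0^{-1}f(1/\sigma_0)=O(\sigma_0^\nu)$.

THEOREM 4.6. *Under* (S), $(\varepsilon,k)$ *is stable whenever* $1\le k<s$ *and* $\varepsilon<\varepsilon_k$.

In the remaining results the data are i.i.d. from $P$. Probabilities are inner probabilities where measurability is in doubt. The upper bound rests on the familiar argument that a contaminated sample may be indistinguishable from a clean sample from another model; compare Donoho (1988).

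THEOREM 4.7. *Let* $1\le k<s$. *Consider any permutation invariant estimator which, for samples from* $f_H$ *with any* $H\in\mathcal G_k$, *has at most* $k$ *atoms with probability tending to* 1. *For every* $\delta>0$, *it satisfies* $\Pr(B_n^{(k)}\le\varepsilon_k+\delta)\to1$.

THEOREM 4.8. *Let* $s\ge1$, $\lambda_n=o(n)$ *and*

$$\frac{\lambda_n}{\log\log n}\to\infty\ \text{ for (N)},\qquad\liminf_{n\to\infty}\frac{\lambda_n}{\log n}>\frac1\nu\ \text{ for (T)}.\tag{4.4}$$

*Then* $\Pr(s_n=s)\to1$. *Condition* (S) *is not required.*

Together these give the main result.

THEOREM 4.9. *Let* $f_*$ *be a mixture of order* $s\ge2$ *that satisfies* (S), *either from* (N) *or from* (T) *with* $\nu>2/3$. *Then, for the BIC estimator, in probability,*

$$B_n\to1-\frac1{M_{s-1}}\in(0,1),\qquad B_n^{(k)}\to1-\frac1{M_k},\quad k=1,\dots,s-1.\tag{4.5}$$

*The same holds for every penalty* $\lambda_n=o(n)$ *satisfying* (4.4). *Every permutation invariant estimator that estimates the order consistently at all finite mixtures of the family has* $B_n\le1-1/M_{s-1}+o_P(1)$.

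EXAMPLE 4.10. Let $P=\frac12\mathcal N(-\mu,1)+\frac12\mathcal N(\mu,1)$ with $\mu>0$, and let $\sigma_0<1$. Then

$$M_1=\sqrt{2\pi e}\,\max_{x>0}xf_*(x),\tag{4.6}$$

and the maximizer solves $x-1/x=\mu\tanh(\mu x)$. For $\mu=1.5,\ 2.5,\ 5$ and $25$, the limit of $B_n$ is about $0.31,\ 0.55,\ 0.76$ and $0.95$. As $\mu\to\infty$, it is $1-(2+o(1))/(\sqrt e\,\mu)$.

**5. Discussion.** With $s$ fixed, one added point destroys a component. With $s$ chosen by the BIC, a positive fraction of the sample is needed, and this fraction is asymptotically as large as consistency permits. Hennig (2004) pointed out that his definitions lack the equivariance structure from which upper bounds for breakdown points are usually derived. In Theorem 4.7, consistency for the order takes over that role.

No rate of convergence is obtained, and small samples may be far from the limit. For 50 points corresponding to $\mu=2.5$ in Example 4.10, Hennig found breakdown with 13 added points, a proportion of $0.21$ against the limit $0.55$. For such sample sizes Theorem 4.2 is the relevant statement. Furthermore, absence of breakdown means that enough components stay bounded, not that they stay close to their original values. All results concern global maximizers.

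Theorems 4.2 and 4.6 apply to the AIC, but Theorem 4.9 does not. Mixtures with a uniform noise component are not treated, and the limit is not determined when (S) fails.

## APPENDIX

**A.1. A bound for likelihood ratios.** The following lemma is the basis of Theorem 4.8. Its bound depends neither on $n$ nor on $P$. Two known facts are used.

- *Auerbach's lemma.* Every finite-dimensional normed space has a basis of unit vectors whose coordinate functionals have norm 1.
- *Warren's bound.* $J\ge m$ real polynomials of degree at most $\ell$ in $m$ variables realize at most $(8e\ell J/m)^m$ sign patterns in $\{-1,0,1\}^J$ [Warren (1968), in the form given by Goldberg and Jerrum (1995), who use it to bound the complexity of parametric classes].

Let $X_1,\dots,X_n$ be i.i.d. from an arbitrary distribution $P$. For a bounded real or complex function $u$, write $Pu=\int u\,dP$ and

$$F(u)=e^{-nPu}\prod_{i=1}^n(1+u(X_i)).$$

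LEMMA A.1. *For* $0<\alpha<1$ *there is* $\ell_0(\alpha)$ *such that the following holds for all integers* $\ell\ge\ell_0$ *and* $m\ge1$. *Let* $V$ *be the direct sum of at most* $m\ell$ *linear spaces of bounded measurable real functions. Suppose that these spaces are supported on disjoint sets, that each has dimension at most* $\ell$, *and that no nonzero element of* $V$ *vanishes* $P$-*a.s. Let* $U$ *consist of the functions* $u\ge-1$ *in the image of a polynomial map* $\mathbb R^m\to V$ *of degree at most* $\ell$. *Then*

$$E\sup_{u\in U}F(u)^\alpha\le\ell^{10m}.$$

PROOF. *An elementary inequality.* Let $\psi(y)=y^2$ for $|y|\le1$ and $\psi(y)=2|y|-1$ otherwise. This function is convex, and $t\psi(y)\le\psi(ty)\le t^2\psi(y)$ for $t\ge1$. For $z\in\mathbb C$, put $\Phi(z)=|1+z|^\alpha-1-\alpha\operatorname{Re}z$. There are $c_1,c_2>0$, depending only on $\alpha$, such that

$$\Phi(v+z)\le c_2\psi(|z|)-c_1\psi(v)\qquad\text{for }v\ge-1,\ z\in\mathbb C.\tag{A.1}$$

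To see this, note three properties of $\Phi$:

- $\Phi(x+iy)=\frac\alpha2\{y^2-(1-\alpha)x^2\}+O(|x+iy|^3)$ near 0;
- $\Phi(z)=-\alpha\operatorname{Re}z+o(|z|)$ at infinity;
- $\Phi$ is continuous on $\mathbb C$ and negative on $[-1,\infty)\setminus\{0\}$.

Applied to small, large and intermediate $|v|$, respectively, they give $\eta,c_1>0$ such that $\Phi(v+z)\le-c_1\psi(v)$ whenever $|z|\le\eta|v|$. They also give $\Phi\le\text{const}\cdot\psi(|\cdot|)$ on $\mathbb C$. So if $|z|>\eta|v|$, both $\Phi(v+z)$ and $\psi(v)$ are at most constant multiples of $\psi(|z|)$. This proves (A.1).

*Coordinates.* Give each summand of $V$ the norm $\|u\|=\inf\{t>0:nP\psi(u/t)\le1\}$ and choose an Auerbach basis in it. Together these bases form a basis $u_1,\dots,u_d$ of $V$, with $d\le m\ell^2$ and $nP\psi(u_j)=1$. Denote the coordinates of $v\in V$ by $\gamma_j(v)$.

Within a summand, $\|u\|\ge1$ implies $nP\psi(u)\ge\|u\|\ge\max_j|\gamma_j(u)|$. The supports are disjoint, so

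$$nP\psi(v)\ge\frac1\ell\sum_{j:\,|\gamma_j(v)|\ge1}|\gamma_j(v)|,\qquad v\in V.\tag{A.2}$$

If $\xi=\sum_jz_ju_j$ with complex $|z_j|\le\ell^{-2}$, at most $\ell$ terms are nonzero at any point. Convexity gives $\psi(|\xi|)\le\ell^{-2}\sum_j\psi(u_j)$, and hence $nP\psi(|\xi|)\le m$. By independence, the inequality $y\le e^{y-1}$ and (A.1), for $v\in U$,

$$E|F(v+\xi)|^\alpha\le\exp\{nP\Phi(v+\xi)\}\le\exp\{c_2m-c_1nP\psi(v)\}.\tag{A.3}$$

*One cell.* Partition $V$ into cells according to the indices $i_j=\lfloor\ell^4\gamma_j\rfloor$, $j=1,\dots,d$. In each cell $Q$ that meets $U$, choose $v_Q\in Q\cap U$. The function $z\mapsto F(v_Q+\sum_jz_ju_j)$ is entire, so the $\alpha$th power of its modulus is subharmonic in each variable. By the Poisson inequality, the supremum of this power over $\max_j|z_j|\le\ell^{-4}$ is at most

$$\Big(\frac{1+\ell^{-2}}{1-\ell^{-2}}\Big)^d\le e^{3m}$$

times its mean over the torus $|z_1|=\dots=|z_d|=\ell^{-2}$. With (A.3),

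$$E\sup_{u\in Q\cap U}F(u)^\alpha\le e^{(c_2+3)m}\exp\{-c_1nP\psi(v_Q)\}.\tag{A.4}$$

*Summation over cells.* Define the type of a cell by truncating each $i_j$ to $[-\ell^6,\ell^6]$. The type is determined by the signs of $\ell^4\gamma_j-i$ for $j\le d$ and integers $|i|\le\ell^6$. Composed with the given map, these are at most $3m\ell^8$ polynomials of degree at most $\ell$ on $\mathbb R^m$. Hence at most $(24e\ell^9)^m$ types occur in $U$.

If $|i_j|\ge\ell^6$, then $|\gamma_j(v_Q)|\ge|i_j|/(2\ell^4)\ge1$. By (A.2), the sum of $\exp\{-c_1nP\psi(v_Q)\}$ over the cells of one type is at most a nonnegative integer power of

$$\sum_{i\ge\ell^6}e^{-c_1i/(2\ell^5)}=\frac{e^{-c_1\ell/2}}{1-e^{-c_1/(2\ell^5)}},$$

which is at most 1 for large $\ell$. Summing (A.4) gives the bound $(24e^{c_2+4}\ell^9)^m$, and this is at most $\ell^{10m}$ for large $\ell$. □

**A.2. Proofs.** Let $C_1\subset C_2\subset\cdots$ be compact subsets of $\Theta$ such that every compact subset lies in one of them.

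PROOF OF LEMMA 3.3. By (2.3), $M_k\le M_1<\infty$. Clearly $M_k\ge1$. If $M_k=1$, choose $H_m\in\mathcal G_k$ with $f_*\le(1+1/m)f_{H_m}$. Along a subsequence the weights converge, and each atom either converges or leaves every compact set. By (2.2), $f_*\le f_H$ for a measure $H$ of mass at most 1 with at most $k$ atoms. Integration gives $f_*=f_H$, contrary to $k<s$. □

The next two proofs follow the scheme of Hennig's proofs of his Theorems 4.11 and 4.13, with a different competing fit. They use two observations. First, for any $g$ points $\mathbf y$ and mixing distributions $G$ and $H$,

$$L\Big(\frac nNG+\frac gNH,\ (\mathbf x_n,\mathbf y)\Big)\ge L(G,\mathbf x_n)+L(H,\mathbf y)-e(n,g).\tag{A.5}$$

Second, suppose that the total contribution of all but at most $r$ atoms of $H_m$ to $f_{H_m}(x_i)$ tends to 0 for each $i$. Since the densities are bounded,

$$\limsup_mL(H_m,\mathbf x_n)\le L_{n,r}.\tag{A.6}$$

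PROOF OF THEOREM 4.1. Suppose that $g\le r-1$ points can break down $r$ components. Take $C=C_m$ and $\pi_{\min}=1/m$, with added points $\mathbf y_m$ and fits $H_m$. By (2.2) and (A.6), $\limsup L(H_m,\mathbf x_n)\le L_{n,s-r}$.

In (A.5), let $G$ attain $L_{n,s-r+1}$, and let $H\in\mathcal G_g$ maximize the likelihood of $\mathbf y_m$ over all mixing distributions (omit $H$ if $g=0$). The combination has at most $s$ atoms, and $L(H,\mathbf y_m)\ge L(H_m,\mathbf y_m)$. Optimality of $H_m$ gives $L(H_m,\mathbf x_n)\ge L_{n,s-r+1}-e(n,g)$, which contradicts (4.1). Thus $B_{r,n}\ge r/(n+r)$. The reverse inequality is Hennig's Theorem 4.4. □

PROOF OF THEOREM 4.2. The right-hand side of (4.2) increases with $g$, so it suffices to exclude breakdown by exactly $g\ge1$ points. Otherwise, along a subsequence, there are $\mathbf y_m$ and a fixed $r<s$ such that $H_m=\hat G(\mathbf x_n,\mathbf y_m)$ has exactly $r$ atoms in $C_m$. Then (A.6) holds.

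Apply (A.5) with $G=\hat G(\mathbf x_n)$ and two choices of $H$. For $H=H_m$, the combination has at most $|H_m|+s$ atoms. For a maximizer $H\in\mathcal G_g$ of the likelihood of $\mathbf y_m$, it has at most $s+g\le|H_m|+s+g-r$ atoms. In both cases $L(H,\mathbf y_m)\ge L(H_m,\mathbf y_m)$. Optimality of $H_m$ therefore gives

$$L(H_m,\mathbf x_n)\ge L_{n,s}-e(n,g)-\lambda_N\min\{s,\ s+g-r\}.$$

By (A.6), this is impossible for $r=0$, and it contradicts (4.2) for $r\ge1$. □

PROOF OF LEMMA 4.4. By instability, there are datasets of sizes $n_m\to\infty$ whose empirical distributions $P_m$ converge weakly to $P$, with the following extensions. The $m$th extension has size $N_m$, empirical distribution $R_m\ge(1-\varepsilon)P_m$, and a maximizer $H_m$ of (2.4) with at most $k$ atoms in $C_m$.

Pass to a subsequence along which the number of these atoms is constant, their weights converge, and each of them either converges or leaves every compact set. Let $H_m'$ be the part of $H_m$ on the convergent atoms. Let $H$ be its limit and $w\in[0,1]$ the mass of $H$. By (2.2), $f_{H_m}\to f_H$ locally uniformly. We may also assume that $R_m$ converges vaguely to a measure $R\ge(1-\varepsilon)P$.

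For $\theta\in\Theta$ and $t>0$, the distribution $(H_m+t\delta_\theta)/(1+t)$ has at most one more atom than $H_m$. Hence

$$\int\log\Big(1+t\frac{f_\theta}{f_{H_m}}\Big)dR_m\le\log(1+t)+\frac{\lambda_{N_m}}{N_m}.\tag{A.7}$$

The integrand is nonnegative and the last term tends to 0. If $w=0$, the integrand would tend to infinity uniformly on the unit ball, whose $R_m$-mass stays away from 0. So $w>0$.

Insert a continuous cutoff with compact support in (A.7), let $m\to\infty$, and then remove the cutoff. This gives $\int\log(1+tf_\theta/f_H)\,dR\le\log(1+t)$. Divide by $t$ and let $t\downarrow0$. Fatou's lemma yields (4.3). Integrating (4.3) with respect to $H$ gives $R(\mathbb R^p)\le w$.

For the reverse inequality, let $\omega_m=f_{H_m'}/f_{H_m}\in[0,1]$. By (2.5), $\int\omega_m\,dR_m=H_m'(\Theta)\to w$. Given $A>0$, choose $\theta^*$ and $r$ as in (2.3) for a compact set containing the atoms of all $H_m'$. For $|x|>r$,

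$$\log(1+f_{\theta^*}/f_{H_m})\ge\log(1+A\omega_m)\ge\omega_m\log(1+A).$$

Now (A.7) with $t=1$ gives

$$w\le\limsup_mR_m(|x|\le r)+\frac{\log2}{\log(1+A)}\le R(\mathbb R^p)+\frac{\log2}{\log(1+A)}.$$

As $A$ is arbitrary, $R(\mathbb R^p)=w$. The probability measures $H/w$ and $R/w$ have the required properties. □

PROOF OF LEMMA 4.5. Let $\kappa$ be the member of the family with location 0 and scale $\sigma_0$ (covariance $\sigma_0^2I$). Let $\theta_1$ be an interior atom of $H$. Then $f_{\theta_1}=\kappa*\mu$ for a probability measure $\mu$ whose absolutely continuous part has an everywhere positive density.

For (N), take $\mu=\mathcal N(a_1,\Sigma_1-\sigma_0^2I)$. For (T), write a $t_\nu$-variable as $\sqrt Y Z$, with $Y$ inverse gamma and $Z$ standard Normal, independent. The inverse gamma law is self-decomposable [Halgreen (1979)]: for each $b\in(0,1)$, $Y$ has the law of $bY+W$ for some $W$ independent of $Y$. Here $W\ge0$ because the support of $Y$ is $[0,\infty)$, and $\Pr(W>0)>0$ because $b<1$. Take $b=\sigma_0^2/\sigma_1^2$ and let $\mu$ be the law of $a_1+\sigma_1\sqrt WZ$.

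Define the locally finite measure $d\rho=dR/f_H$. By (4.3) and the symmetry of $\kappa$, $\rho*\kappa\le1$ everywhere. In particular, the $\rho$-masses of all unit balls are uniformly bounded. Since $\int D\,dH=1$ and $D\le1$,

$$1=D(\theta_1)=\int(\rho*\kappa)\,d\mu.$$

Thus $\rho*\kappa=1$ Lebesgue almost everywhere.

For continuous $\chi$ with compact support, the function $v=\rho*\chi-\int\chi(x)\,dx$ is bounded and continuous, and $v*\kappa=0$. The Fourier transform of $\kappa$ is positive, because $\kappa$ is a scale mixture of centered Normal densities. By Wiener's Tauberian theorem, the translates of $\kappa$ span a dense subspace of $L^1$, so $v=0$. Hence $\rho$ is Lebesgue measure. □

PROOF OF THEOREM 4.6. Suppose that $(\varepsilon,k)$ is not stable, and take $H$ and $R$ from Lemma 4.4. It suffices to show that $(1-\varepsilon)M_k\le1$. If $H$ has an interior atom, Lemma 4.5 and continuity give $f_H\ge(1-\varepsilon)f_*$ everywhere, as required. Assume now that it has none.

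For (T), all atoms then have scale $\sigma_0$. The points of $[-s,s]$ at distance at least 1 from all locations of $H$ form a set of measure at least 2. On this set $f_H\le\sigma_0^{-1}f(1/\sigma_0)$. By (4.3) and (S),

$$1\ge\int D\,dG_*\ge(1-\varepsilon)\int\frac{f_*^2}{f_H}\,dx\ge(1-\varepsilon)M_1\ge(1-\varepsilon)M_k.$$

For (N), each covariance matrix of $H$ has a unit eigenvector $e_j$ with eigenvalue $\sigma_0^2$. There is a unit vector $v$ with $|\langle v,e_j\rangle|\ge1/c$ for all $j$. This is trivial for $p=1$. For $p>1$, use the device of Bang (1951) and choose the signs in $z=\sum_j\pm e_j$ to maximize $|z|$. Changing one sign shows that $|\langle z,e_j\rangle|\ge1$. Since $|z|\le s-1$, $v=z/|z|$ will do.

By (S), there is $\tau>c\sigma_0$ such that, uniformly for $|x-tv|\le1$ as $t\to\infty$,

$$\log f_H(x)\le-\frac{t^2}{2c^2\sigma_0^2}+O(t),\qquad\log f_*(x)\ge-\frac{t^2}{2\tau^2}-O(t).$$

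Therefore

$$D(tv,\sigma_0^2I)\ge(1-\varepsilon)\int_{|x-tv|\le1}\kappa(x-tv)\frac{f_*(x)}{f_H(x)}\,dx\to\infty.$$

This contradicts (4.3), so the case cannot occur. □

PROOF OF THEOREM 4.7. Let $M'>M>M_k$, and choose $H\in\mathcal G_k$ with $f_*\le Mf_H$. Then $f_H=M^{-1}f_*+(1-M^{-1})q$ for a density $q$. Put $N=\lceil M'n\rceil$.

Extend the data to an i.i.d. sequence $X_1,X_2,\dots$ from $P$. Independently, draw $Y_1,Y_2,\dots$ from $q$ and $J$ from the binomial distribution with parameters $N$ and $1/M$. In random order, $X_1,\dots,X_J,Y_1,\dots,Y_{N-J}$ form an i.i.d. sample from $f_H$. With probability tending to 1, the estimate for this sample has at most $k$ atoms, and $J\ge n$.

On that event the sample is an extension of $X_1,\dots,X_n$, so $B_n^{(k)}\le1-n/N$. The bound tends to $1-1/M'$, and $M'$ may be arbitrarily close to $M_k$. □

PROOF OF THEOREM 4.8. *Underestimation.* The pair $(0,s-1)$ is stable. Otherwise Lemma 4.4 gives $R=P$ and $H\in\mathcal G_{s-1}$ with $\int f_*^2/f_H\,dx=\int D\,dG_*\le1$. Then $\int(f_*-f_H)^2/f_H\,dx\le0$, contrary to the definition of $s$. So there is a fixed compact $C$ that contains at least $s$ atoms of $\hat G$ with probability tending to 1.

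*Reduction to an approximation problem.* In what follows, $n$ is large, and $K$ denotes varying constants that depend on neither $n$ nor $k$. For (N), let $T=1$ and let $S$ be a centered ball of radius $K\sqrt{\log n}$. For (T), let $T=n^{1/\nu}\log n$ and $S=[-T,T)$. In both cases we have $nP(S^c)\to0$, and $f_*\ge n^{1-K_0}$ on $S$ for some constant $K_0$.

Let $k>s$. We shall cover the mixing distributions that have exactly $k$ atoms, at least $s$ of them in $C$, by at most $K^kT^{k-s}$ classes. For each class we construct functions $q_w$, $w\in\mathbb R^m$, with $m\le Kk$ and two properties.

(a) For every $G$ in the class there is $w$ with $|q_w-f_G|\le n^{-K_0}$ on $S$.

(b) The map $w\mapsto u_w=(q_w/f_*-1+1/n)1_S$ satisfies the assumptions of Lemma A.1, with $\log n\le\ell\le(\log n)^K$.

Suppose this has been done. For $G$ and $w$ as in (a),

$$f_G/f_*\le1+u_w\le f_G/f_*+2/n\qquad\text{on }S.$$

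Hence $u_w\ge-1$ and $nPu_w\le2+nP(S^c)\le3$. If all observations lie in $S$, it follows that $\prod_i(f_G/f_*)(X_i)\le e^3F(u_w)$.

If $s_n=k$, comparison with $G_*$ in (2.4) shows that this likelihood ratio is at least $e^{(k-s)\lambda_n}$ at $G=\hat G$. Consider the event that $s_n=k$, all observations lie in $S$, and $\hat G$ has at least $s$ atoms in $C$. By Markov's inequality and Lemma A.1, its probability is at most

$$K^kT^{k-s}e^3\ell^{10m}e^{-\alpha(k-s)\lambda_n}\le\big\{(\log n)^KTe^{-\alpha\lambda_n}\big\}^{k-s},$$

where $k\le(s+1)(k-s)$ has been used. By (4.4), the expression in braces tends to 0 for a fixed $\alpha$ close enough to 1. Summation over $k>s$ proves the theorem.

It remains to construct the $q_w$. Taylor approximations of logarithmic degree, as used here, are familiar from entropy bounds for mixtures [Ghosal and van der Vaart (2001)].

*Construction for* (N). One class suffices. Write

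$$f_\theta(x)=\beta\exp(-|Ax-b|^2/2),\qquad A=\Sigma^{-1/2},\quad b=Aa,$$

where $\beta\le f_{\max}$ and $\|A\|\le1/\sigma_0$. If $|b|>K_1\sqrt{\log n}$ with $K_1$ large enough, then $f_\theta\le n^{-K_0}$ on $S$. Call such a component negligible.

For all other components, $y=|Ax-b|^2/2\le K\log n$ on $S$. The Taylor polynomial $E_h(y)$ of degree $h$ of $e^{-y}$ has error at most $(ey/(h+1))^{h+1}$. This is below $n^{-K_0}/f_{\max}$ for $h=\lceil K_2\log n\rceil$ with $K_2\ge1$ large enough. Put

$$q_w(x)=\sum_{j=1}^kw_jE_h(|A_jx-b_j|^2/2),\qquad w=(w_j,A_j,b_j)_{j\le k}\in\mathbb R^{k(1+p^2+p)}.$$

Take $w_j=0$ for negligible components and $w_j=\pi_j\beta_j$ for the others. As the weights $\pi_j$ sum to 1, (a) holds.

The function $q_w(x)$ has degree at most $2h$ in $x$ and at most $2h+1$ in $w$. So (b) holds with $\ell=(2h+1)^p+1$ and a single summand, spanned by $1_S$ and the polynomials of degree at most $2h$ multiplied by $1_S/f_*$.

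*Construction for* (T). Identify $\theta=(a,\sigma)$ with $\zeta=a+i\sqrt\nu\,\sigma$, so that $\operatorname{Im}\zeta\ge c_0:=\sqrt\nu\,\sigma_0$. With a constant $c_\nu$,

$$f_\theta(x)=c_\nu\sigma^\nu|x-\zeta|^{-\nu-1}\le K/|x-\zeta|.$$

Components with $\operatorname{dist}(\zeta,S)>n^{K_0+1}$ are negligible in the same sense as before. Call a disc *admissible* if its center $\zeta_0$ has $\operatorname{Im}\zeta_0\ge c_0$ and its radius is at most $\operatorname{dist}(\zeta_0,S)/10$.

The remaining parameters lie in $O(\log n)$ layers

$$2^lc_0\le\operatorname{dist}(\zeta,S)<2^{l+1}c_0,\qquad l=0,1,\dots.$$

Layer $l$ is contained in a rectangle with sides $2T+2^{l+2}c_0$ and $2^{l+1}c_0$. It can therefore be covered by $K(1+2^{-l}T)$ discs of radius $2^lc_0/10$ centered in the layer. Altogether, $KT$ admissible discs cover all nonnegligible parameters. The fixed set $C$ is covered by $K$ admissible discs of radius $c_0/10$.

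A class is specified by one of the latter discs for each of $s$ atoms and one of the former for each of the other $k-s$ atoms. Negligible atoms are assigned arbitrarily. This gives at most $K^kT^{k-s}$ classes.

For an admissible disc with center $\zeta_0$, partition $S$ from left to right into half-open intervals. The interval starting at $x_0$ has length $|x_0-\zeta_0|/10$, except that the last one may be shorter. Each full interval contributes at least $1/11$ to $\int_S|x-\zeta_0|^{-1}dx\le K\log n$, so there are at most $K\log n$ intervals. For $x$ in the interval starting at $x_0$ and $\zeta$ in the disc, the ratio $|x-\zeta|/|x_0-\zeta_0|$ lies in $[0.8,1.2]$. Therefore

$$|x-\zeta|^{-\nu-1}=|x_0-\zeta_0|^{-\nu-1}(1+y)^{-(\nu+1)/2},\qquad y=\frac{(x-a)^2+\nu\sigma^2}{|x_0-\zeta_0|^2}-1,$$

with $|y|\le1/2$. Replace $(1+y)^{-(\nu+1)/2}$ by its Taylor polynomial of degree $h$. The relative error is at most $K(3/4)^h$, which is below $n^{-K_0}/f_{\max}$ for $h=\lceil K_2\log n\rceil$ with $K_2$ large enough.

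Let $r_j(x;a,\sigma)$ be this approximation of $|x-\zeta|^{-\nu-1}$ for the $j$th disc of the class, and put

$$q_w(x)=\sum_{j=1}^kw_jr_j(x;a_j,\sigma_j),\qquad w=(w_j,a_j,\sigma_j)_{j\le k}\in\mathbb R^{3k}.$$

With $w_j=\pi_jc_\nu\sigma_j^\nu$, or $w_j=0$ for negligible atoms, (a) holds.

The common refinement of the $k$ partitions has at most $Kk\log n$ intervals. On each of them, $q_w(x)$ is a polynomial of degree at most $2h$ in $x$ and at most $2h+1$ in $w$. For each such interval $I$, take the summand spanned by $1_I$ and $x^l1_I/f_*$, $0\le l\le2h$. Then (b) holds with $m=3k$ and $\ell=\lceil K\log n\rceil$. □

PROOF OF THEOREM 4.9. The BIC satisfies (4.4) in (N), and in (T) for $\nu>2/3$. The empirical distribution converges weakly to $P$ almost surely. Hence Theorem 4.6 gives $\Pr(B_n^{(k)}>\varepsilon)\to1$ for every $\varepsilon<\varepsilon_k$.

Theorem 4.8, applied to each $f_H$ with $H\in\mathcal G_k$, shows that $\hat G$ satisfies the assumption of Theorem 4.7. So $B_n^{(k)}\to\varepsilon_k$ in probability. Applied to $f_*$, Theorem 4.8 shows that $B_n=B_n^{(s-1)}$ with probability tending to 1. With Lemma 3.3 this proves (4.5).

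For any estimator that is consistent for the order, $B_n=B_n^{(s-1)}$ with probability tending to 1 as well. The last assertion therefore follows from Theorem 4.7. □

PROOF OF (4.6). Let $\varphi_{a,\tau^2}$ denote the Normal density. For all $a$, $\tau$ and $x>0$,

$$\min\{\varphi_{a,\tau^2}(x),\varphi_{a,\tau^2}(-x)\}\le\varphi_{0,\tau^2}(x)\le\frac1{x\sqrt{2\pi e}}.$$

As $f_*$ is symmetric, $M_1\ge\sqrt{2\pi e}\,xf_*(x)$.

Let $\tau$ maximize $xf_*(x)$. Then $\tau-1/\tau=\mu\tanh(\mu\tau)$, so $\tau>1>\sigma_0$. The function

$$y\mapsto\log f_*(\sqrt y)=\text{const}-y/2+\log\cosh(\mu\sqrt y)$$

is concave, because $\tanh(t)/t$ decreases on $(0,\infty)$. Its derivative at $\tau^2$ is $-1/(2\tau^2)$. Consequently $f_*/\varphi_{0,\tau^2}$ is maximal at $\pm\tau$, where it equals $\sqrt{2\pi e}\,\tau f_*(\tau)$. □
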